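\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\EU}{\mathbf{S}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\def\Qed{\hfill$\Box$\medbreak}

\title{Tangencies near a Bykov cycle\\ from the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{AMS Subject Classifications:} Primary 34C37; Secondary 34C28, 37C29.

\begin{abstract}
Labouriau and Rodrigues, following Bykov, showed that tangencies of the two-dimensional invariant manifolds are dense in an open set of vector fields with a Bykov cycle. We give a short proof, valid in the $C^k$ topology for every $k\ge2$. It does not linearise the flow and does not locate the folds of the unstable manifold. A uniform estimate detects the folds as local maxima of an angle, and any change in a certain ratio of eigenvalues drags them across the stable manifold. Tangencies therefore occur within every family that varies this ratio inside the open set.
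\end{abstract}

\section{Introduction}

Two saddle-foci of a three-dimensional flow form a Bykov cycle when they share a branch of their one-dimensional invariant manifolds and their two-dimensional manifolds cross transversely along a trajectory. A piece of the two-dimensional unstable manifold that follows the cycle is wound up by the first node, distorted along the shared branch, and wound again by the second node. If the distortion is strong enough, it comes out with infinitely many folds. A fold that touches the two-dimensional stable manifold gives a heteroclinic tangency.

Bykov \cite{Bykov99,Bykov00} found an open class of such systems in which tangencies are dense; see also the survey \cite{HS}. Labouriau and Rodrigues \cite{LR} proved the form of the result considered here, for nodes that turn in opposite directions. They linearise at the nodes by Samovol's theorem, and take the transition map to be linear and the traces of the invariant manifolds to be vertical segments. They then differentiate the angular coordinate of the returning curve and find its critical points. When a ratio $\gamma$ of eigenvalues is irrational the critical values are dense in the circle, and a local modification of a transition map turns one of them into a tangency. Bessa and Rodrigues \cite{BR} treat divergence-free vector fields along similar lines.

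Two observations make most of these steps unnecessary. First, a fold is a local maximum, and the existence of a local maximum survives errors that are merely \emph{uniformly} small. So no error term has to be differentiated, and an elementary estimate (Lemma~\ref{passage}) replaces both the linearisation and the normalisations. Second, the $n$th fold lies at the angle $2\pi n(1-\gamma)$, up to a bounded term. However little $\gamma$ is changed, the folds with large $n$ travel more than once around the circle, and the intermediate value theorem gives a tangency. Irrationality is needed only if the eigenvalues are to be kept fixed.

Several ingredients are borrowed. The function $h$ of Section~\ref{tangencies}, its behaviour under translation, and the use of an irrational rotation in our last paragraph of proof come from \cite{LR}, where the formula is traced to Ovsyannikov and Shilnikov \cite{OS}. The threshold \eqref{condition} for the distortion appears in the work of Bonatti and Dufraine \cite{BD,Duf} on connections between saddle-foci, who show that $\gamma$ is a topological modulus above it. That moving a modulus forces bifurcations is a familiar principle of Shilnikov's school, as in \cite{OS}, and so is the practice of estimating a passage near a saddle after straightening its invariant manifolds \cite{SSTC}. No result from these works is used in the proof.

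\bigbreak
\noindent\textbf{Structure of the article:}
Section~\ref{setting} gives the hypotheses and the theorem. The estimate near the nodes is in Section~\ref{local}, and the tangencies are obtained in Section~\ref{tangencies}. Section~\ref{example} shows that the open set is not empty, and Section~\ref{comparison} compares it with the one in \cite{LR}.

\section{Description of the problem}\label{setting}

\subsection{Hypotheses}

Let $f$ be a $C^k$ vector field on $\EU^3$, with $2\le k\le\infty$. We assume:
\begin{itemize}
\item[\textbf{(P1)}] $f$ has an equilibrium $\vv$ with eigenvalues $-C_\vv\pm i\alpha_\vv$, $E_\vv$, and an equilibrium $\ww$ with eigenvalues $E_\ww\pm i\alpha_\ww$, $-C_\ww$. All six constants are positive.
\item[\textbf{(P2)}] A trajectory $[\vv\to\ww]$ goes from $\vv$ to $\ww$, and a trajectory $[\ww\to\vv]$ goes back. With the two nodes they form the \emph{cycle}.
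\item[\textbf{(P3)}] The surfaces $W^u(\ww)$ and $W^s(\vv)$ are transverse along $[\ww\to\vv]$.
\item[\textbf{(P4)}] The nodes have \emph{different chirality}: if the planes normal to $[\vv\to\ww]$ are oriented continuously, trajectories turn around this connection in opposite senses near $\vv$ and near $\ww$.
\end{itemize}
In \cite{LR}, (P4) is introduced through linking and then used in the form just given.

A vector field is always taken together with its cycle. Thus a field of this class is \emph{near} $f$ if it is $C^k$-close to $f$ and its connections are the continuations of those of $f$. Open sets and continuous families are understood in this sense.

\subsection{Statement of the main result}

Take discs transverse to $[\vv\to\ww]$ near $\vv$ and near $\ww$, using coordinates in which the non-real eigenvalues act as complex multiplications. The derivative of the transition map between the discs sends circles to ellipses. As the discs approach the nodes, the ratio of the axes tends to a limit $a^2\ge1$ (Lemma~\ref{distortion}). We call $a$ the \emph{distortion} and put
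$$
m=\frac{a^2+a^{-2}}{2},\qquad
\omega_\vv=\frac{\alpha_\vv}{C_\vv},\qquad
\omega_\ww=\frac{\alpha_\ww}{E_\ww},\qquad
\gamma=\frac{\omega_\ww}{\omega_\vv}.
$$
Let $\mathcal C$ be the set of vector fields that satisfy (P1)--(P4) and
\begin{equation}\label{condition}
(1+m\,\omega_\vv\omega_\ww)^2>(1+\omega_\vv^2)(1+\omega_\ww^2).
\end{equation}
We say that there is a \emph{tangency in $U$} if $W^u(\ww)$ and $W^s(\vv)$ are tangent along a trajectory contained in $U$.

\begin{theorem}\label{main}
The set $\mathcal C$ is open among the vector fields satisfying (P1)--(P4), and it contains fields with any prescribed eigenvalues as in (P1). Let $f\in\mathcal C$ and let $U$ be any neighbourhood of its cycle. Then arbitrarily $C^k$-close to $f$ there are fields $g\in\mathcal C$ whose cycle lies in $U$ and which have a tangency in $U$.

If $\gamma\notin\QQ$, then $g$ may be chosen to have the same cycle as $f$ and to coincide with $f$ near the nodes.
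\end{theorem}

This contains Theorem~1 of \cite{LR}. The last assertion is the version with fixed eigenvalues established there.

\section{Local dynamics near the nodes}\label{local}

Besides the differentiable dependence of solutions on initial conditions and on the field, we use only the stable manifold theorem \cite[Ch.~2]{PdM}. It says that the local invariant manifolds of a hyperbolic equilibrium of a $C^k$ field are $C^k$ graphs over the corresponding eigenspaces, are tangent to them, and vary continuously with the field in the $C^1$ topology.

The symbol $O(\cdot)$ stands for a real or complex quantity. Its implied constant is the same for all fields in a $C^2$-neighbourhood of $f$, and does not depend on the number $\eps$ introduced below.

\subsection{Coordinates}

Choose smooth coordinates $(x,y)\in\CC\times\RR$ centred at $\vv$ in which the equations are
$$
\dot x=P(x,y)=\lambda x+\cdots,\qquad \dot y=Q(x,y)=E_\vv y+\cdots,\qquad \lambda=-C_\vv+i\alpha_\vv,
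$$
and $[\vv\to\ww]$ leaves through $y>0$. Write $W^u_{loc}(\vv)$ as $x=u(y)$ and $W^s_{loc}(\vv)$ as $y=s(x)$. The new coordinates
$$
\zeta=x-u(y),\qquad z=y-s(x)
$$
may be taken to vary continuously with the field. Let $d=|\zeta|+|z|$. The function $\dot\zeta=P-u'(y)Q$ vanishes when $x=u(y)$, and its derivative in $x$ is $\lambda+O(d)$. Likewise $\dot z=Q-Ds(x)P$ vanishes when $y=s(x)$, and its derivative in $y$ is $E_\vv+O(d)$. Hence
\begin{equation}\label{equations}
\dot\zeta=\bigl(\lambda+O(d)\bigr)\zeta,\qquad \dot z=\bigl(E_\vv+O(d)\bigr)z .
\end{equation}
Near $\ww$ we do the same for $-f$, with $-E_\ww+i\alpha_\ww$ in place of $\lambda$ and $C_\ww$ in place of $E_\vv$.

For small $\eps>0$, let $V$ and $W$ be the cylinders $|\zeta|\le\eps$, $|z|\le\eps$ around $\vv$ and $\ww$. Each has a \emph{wall} $|\zeta|=\eps$ and a \emph{top} $z=\eps$, both transverse to the flow. Trajectories with $z>0$ and $\zeta\ne0$ cross $V$ from wall to top, and $W$ from top to wall.

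\subsection{Passage near a node}

\begin{lemma}\label{passage}
If a trajectory goes from $(\zeta_0,z_0)$ to $(\zeta_1,z_1)$ in time $t\ge0$ without leaving $V$, then
$$
\zeta_1=\zeta_0\,e^{\lambda t+O(\eps)},\qquad z_1=z_0\,e^{E_\vv t+O(\eps)} .
$$
The corresponding statement holds for $-f$ in $W$.
\end{lemma}

\noindent\textbf{Proof:}
By \eqref{equations}, $|\zeta|$ decreases at an exponential rate of at least $C_\vv/2$, and $|z|$ increases at a rate of at least $E_\vv/2$. Both are at most $\eps$, so the time integral of $d$ is at most $2\eps/C_\vv+2\eps/E_\vv$. Now integrate \eqref{equations}.
\Qed

\subsection{The transition map}

The flow along $[\vv\to\ww]$ defines a local diffeomorphism $\Psi$ from the top of $V$ to the top of $W$, with $\Psi(0)=0$ in the coordinates $\zeta$. Let $L=L_\eps=D\Psi(0)$. In forward time $\zeta$ turns anticlockwise in $V$ and clockwise in $W$, so (P4) says that $\det L>0$. Therefore, up to rotations on both sides and a positive factor, $L=\diag(a_\eps,1/a_\eps)$ with $a_\eps\ge1$.

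\begin{lemma}\label{distortion}
The limit $a=\lim_{\eps\to0}a_\eps$ exists, uniformly near $f$, and depends continuously on the field. In particular $\mathcal C$ is open.
\end{lemma}

\noindent\textbf{Proof:}
For $\eps'<\eps$ we have $L_{\eps'}=T_\ww^{-1}L_\eps T_\vv$. Here $T_\vv$ is the derivative at $\zeta=0$ of the passage from $z=\eps'$ to $z=\eps$ in $V$, and $T_\ww$ is its analogue for $-f$ in $W$. Letting $\zeta_0\to0$ in Lemma~\ref{passage} gives $|T_\vv\zeta|=|\zeta|e^{-C_\vv t+O(\eps)}$, where $t$ is the transit time along the axis. So the singular values of $T_\vv$ have ratio $e^{O(\eps)}$, as do those of $T_\ww$. It follows that $\log a_{\eps'}=\log a_\eps+O(\eps)$. Since each $a_\eps$ is a continuous function of the field, the lemma follows.
\Qed

The same bound holds if only one of the two discs is moved. Another choice of coordinates alters $L$ by maps that become conformal in the limit, so it gives the same $a$. In particular, $a$ is the number that \cite{LR} reads off in linearising coordinates.

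\section{Heteroclinic tangencies}\label{tangencies}

Let $f_\mu$, $0\le\mu\le\mu_1$, be a continuous family satisfying (P1)--(P4) and lying near $f=f_0$. The objects of Section~\ref{local} now depend continuously on $\mu$, which we often omit.

\subsection{The exit angle}

Fix a small $\eps$. Rotate the coordinates $\zeta$ so that $[\ww\to\vv]$ crosses both walls at $(\zeta,z)=(\eps,0)$. By (P3), near these points $W^u(\ww)$ cuts the wall of $V$ in a $C^1$ arc $\arg\zeta=\phi_\vv(z)$, and $W^s(\vv)$ cuts the wall of $W$ in a $C^1$ arc $\arg\zeta=\phi_\ww(z)$. Here $\phi_\vv(0)=\phi_\ww(0)=0$.

For large $\theta$, start on the first arc at the height $z=\eps e^{-E_\vv\theta/\alpha_\vv}$. Follow the trajectory through $V$, along $[\vv\to\ww]$ and through $W$, until it meets the wall of $W$ at a point $(\zeta^*,z^*)$. As $\theta\to\infty$, this piece of trajectory approaches the cycle and $z^*\to0$, uniformly in $\mu$. Define the \emph{exit angle}
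$$
F_\mu(\theta)=\arg\zeta^*-\phi_\ww(z^*),
$$
taking a real determination that is continuous in $(\mu,\theta)$. It is of class $C^1$ in $\theta$.

The regular curve $\theta\mapsto(\zeta^*,z^*)$ lies in $W^u(\ww)$. It meets the second arc when $F_\mu(\theta)\in2\pi\ZZ$, and is tangent to it if also $F_\mu'(\theta)=0$. Both invariant surfaces contain the direction of the flow, so
\begin{equation}\label{criterion}
\text{\emph{a critical value of $F_\mu$ in $2\pi\ZZ$ gives a tangency of $W^u(\ww)$ and $W^s(\vv)$.}}
\end{equation}
If $U$ is a neighbourhood of the cycles of all the $f_\mu$ and contains $V$ and $W$, and if $\theta$ is large, the whole trajectory of tangency lies in $U$.

We compare $F_\mu$ with
$$
h_\mu(\theta)=\arg L(e^{i\theta})+\omega_\ww\log|L(e^{i\theta})|-\gamma\theta,
$$
where the argument is again continuous in $(\mu,\theta)$. Since $\det L>0$,
\begin{equation}\label{shift}
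h_\mu(\theta+2\pi)=h_\mu(\theta)+2\pi(1-\gamma).
\end{equation}

\begin{lemma}\label{angle}
There is a constant $K$, depending only on $f$, with the following property. For each small $\eps$, and a suitable determination of $F_\mu$, we have $|F_\mu(\theta)-h_\mu(\theta)|\le K\eps$ for all $\mu\in[0,\mu_1]$ and all sufficiently large $\theta$.
\end{lemma}

\noindent\textbf{Proof:}
Take $\theta$ so large that $|\phi_\vv(z)|\le\eps$ and $|\phi_\ww(z^*)|\le\eps$. By Lemma~\ref{passage}, the trajectory spends time $\theta/\alpha_\vv+O(\eps)$ in $V$ and leaves at $\zeta=\eps e^{-\theta/\omega_\vv}e^{i\theta+O(\eps)}$. Now $\Psi(\zeta)=L\zeta+o(|\zeta|)$ uniformly in $\mu$, and $a_\eps$ is bounded. So for large $\theta$ the trajectory enters $W$ at $\zeta=\eps e^{-\theta/\omega_\vv}L(e^{i\theta})e^{O(\eps)}$. If it spends time $t$ in $W$, Lemma~\ref{passage} for $-f_\mu$ gives
$$
\eps e^{-\theta/\omega_\vv}L(e^{i\theta})=\zeta^*e^{(-E_\ww+i\alpha_\ww)t+O(\eps)},\qquad |\zeta^*|=\eps .
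$$
Comparing moduli, $E_\ww t=\theta/\omega_\vv-\log|L(e^{i\theta})|+O(\eps)$. Comparing arguments,
$$
\arg\zeta^*=\arg L(e^{i\theta})-\alpha_\ww t+O(\eps)=h_\mu(\theta)+O(\eps)\pmod{2\pi}.
$$
By continuity the multiple of $2\pi$ is constant, and we absorb it in $F_\mu$.
\Qed

\subsection{Folds}

\begin{lemma}\label{fold}
If $f\in\mathcal C$, there is $\eta>0$ such that for every small $\eps$ some compact interval $I$ satisfies
\begin{equation}\label{gap}
\max_I h_0>\max_{\partial I}h_0+\eta .
\end{equation}
\end{lemma}

\noindent\textbf{Proof:}
Composing $L$ with rotations or a positive factor only translates $\theta$ and adds a constant to $h_0$. As $a_\eps\to a$, it is enough to consider the function $h$ given by $L=\diag(a,1/a)$. For this $L$ we have $|L(e^{i\theta})|^2=m+\sqrt{m^2-1}\cos2\theta$ and
$$
|L(e^{i\theta})|^2\,h'(\theta)=1-\gamma m-\sqrt{m^2-1}\,(\gamma\cos2\theta+\omega_\ww\sin2\theta).
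$$
This takes both signs exactly when $(1-\gamma m)^2<(m^2-1)(\gamma^2+\omega_\ww^2)$, which after multiplication by $\omega_\vv^2$ rearranges to \eqref{condition}. By periodicity there are $\theta_1<\theta_2$ with $h'(\theta_1)>0>h'(\theta_2)$. The maximum of $h$ on $[\theta_1,\theta_2]$ is then larger than its values at both ends.
\Qed

\subsection{Moving the folds}

\begin{theorem}\label{family}
Let $f_\mu$, $\mu\ge0$, be a continuous family in $\mathcal C$ with $\gamma(f_\mu)\neq\gamma(f_0)$ for $\mu>0$. For any neighbourhood $U$ of the cycle of $f_0$, there are arbitrarily small $\mu$ for which $f_\mu$ has a tangency in $U$.
\end{theorem}

\noindent\textbf{Proof:}
Choose $\eps$ so that $2K\eps<\eta$ and $V$, $W$ lie in the interior of $U$, and take $I$ from Lemma~\ref{fold}. Let $\mu_1>0$ be any number so small that, for $\mu\in[0,\mu_1]$, the cylinders and the cycle stay in the interior of $U$ and $h_\mu$ satisfies \eqref{gap}. For large $n$ put
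$$
M_n(\mu)=\max_{\theta\in I+2\pi n}F_\mu(\theta).
$$
By \eqref{shift}, \eqref{gap} and Lemma~\ref{angle}, this maximum is attained at an interior point. So $M_n(\mu)$ is a critical value of $F_\mu$. It is continuous in $\mu$, and
\begin{equation}\label{position}
\Bigl|M_n(\mu)-\max_I h_\mu-2\pi n\bigl(1-\gamma(f_\mu)\bigr)\Bigr|\le K\eps .
\end{equation}
Since $\gamma(f_{\mu_1})\ne\gamma(f_0)$, it follows that $|M_n(\mu_1)-M_n(0)|>2\pi$ for large $n$. Hence $M_n(\mu)\in2\pi\ZZ$ for some $\mu\in(0,\mu_1)$, and \eqref{criterion} applies.
\Qed

\noindent\textbf{Proof of Theorem~\ref{main}:}
Openness is in Lemma~\ref{distortion}, and fields with prescribed eigenvalues are built in Section~\ref{example}. Given $f\in\mathcal C$, define $f_\mu$ by
$$
\dot x=P(x,y)+\mu\,\chi(x,y)\bigl(x-u(y)\bigr),\qquad \dot y=Q(x,y).
$$
Here $\chi\ge0$ is smooth and supported in a small neighbourhood of $\vv$ that meets $[\vv\to\ww]$ only in $W^u_{loc}(\vv)$, and $f_\mu=f$ elsewhere. The fields $f_\mu$ tend to $f$ in the $C^k$ topology. The added term vanishes on $[\vv\to\ww]$, so this connection is unchanged, and the other one persists by (P3). Thus for small $\mu$ we have $f_\mu\in\mathcal C$, with its cycle in $U$.

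Take $\chi=1$ near $\vv$. As $u'(0)=0$, the only effect on the eigenvalues is that $C_\vv$ becomes $C_\vv-\mu$. So $\gamma$ is strictly monotonic in $\mu$, and Theorem~\ref{family} gives the required fields $g$.

For the last assertion, take instead $\chi$ positive at a point of $[\vv\to\ww]$ and supported away from $W^s_{loc}(\vv)$ and $[\ww\to\vv]$. The cycle, the coordinates and the field near the nodes are now unchanged, and $\dot\zeta$ gains the term $\mu\chi\zeta$. By the variational equation, for small $\eps$ this multiplies $L$ by $e^{c\mu}$, where $c>0$ is the time integral of $\chi$ along the connection. Therefore $h_\mu=h_0+c\,\omega_\ww\mu$, and \eqref{gap} holds for every $h_\mu$. We may thus choose $\mu_1$ first, as small as we wish, and then $\eps$ as before but with $2K\eps<c\,\omega_\ww\mu_1$ as well. By \eqref{position}, the range of $M_n$ contains $J+2\pi n(1-\gamma)$, where
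$$
J=\Bigl[\,\max_I h_0+K\eps,\ \max_I h_0+c\,\omega_\ww\mu_1-K\eps\,\Bigr]
$$
has positive length. If $\gamma\notin\QQ$, this translate of $J$ meets $2\pi\ZZ$ for arbitrarily large $n$, and \eqref{criterion} applies again.
\Qed

\section{Example}\label{example}

Fix eigenvalues as in (P1) and a number $a\ge1$. Embed two disjoint cylinders $V$ and $W$ in $\EU^3$, carrying the corresponding linear fields. Join the centres of their tops by an arc. By a second, disjoint arc, join the wall of $W$ to the wall of $V$, at points with $z=0$. Extend the field along thin tubes around the arcs, so that the arcs become the two connections.

Since $GL^+(2,\RR)$ is connected, the derivative of each transition map can be made any linear map in the orientation class imposed by its tube. After reflecting the embedding of $W$ if necessary, we make the first derivative equal to $\diag(a,1/a)$. We make the second send the direction of the circle $z=0$ to the vertical direction, which is possible in either class. Finally we extend the field to $\EU^3$ by a partition of unity.

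The result satisfies (P1)--(P4) and has distortion $a$. It belongs to $\mathcal C$ when $a$ is large, and for every $a>1$ if $\gamma=1$.

\section{Comparison with the earlier conditions}\label{comparison}

Under the normalisations of \cite{LR}, the exit angle is exactly the function $h$ of Lemma~\ref{fold} plus a constant. It is called $x_\ww$ there. The argument of \cite{LR} concerns the set $\mathcal B$ of eigenvalues for which $x_\ww$ has critical points, and it produces tangencies in the part $\mathcal D$ of the interior of $\mathcal B$ where $\gamma\notin\QQ$. By the computation in Lemma~\ref{fold}, that interior is given by \eqref{condition}. So Theorem~\ref{main} covers all of it, and keeps the eigenvalues fixed on $\mathcal D$. The closed formula printed for $\mathcal B$ in the arXiv version of \cite{LR} differs from \eqref{condition} because of slips in the calculation, starting with an extra factor $2$ in the mixed term of $dx_\ww/ds$. Our inequality agrees with the threshold of \cite{BD,Duf}, written in terms of the slopes $\omega_\vv$, $\omega_\ww$ of the two families of spirals.

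Hypothesis (P4) entered the proof only through a sign. If the nodes have the same chirality, conjugating $\zeta$ near $\ww$ restores $\det L>0$ and replaces $\alpha_\ww$ by $-\alpha_\ww$. The proof of Theorem~\ref{family} is unchanged, with $\omega_\ww<0$ in \eqref{condition}, and that inequality still holds for large $a$. Different chirality therefore lowers the distortion needed for dense tangencies, but is not necessary for them.

\end{document}
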